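\documentclass[a4paper,12pt]{article}
\usepackage[top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\tw}{\tilde w}
\newcommand{\tl}{\tilde\ell}
\newcommand{\tK}{\tilde K}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\tF}{\tilde F}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\tA}{\tilde A}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\re}{\mathrm{Re}\,}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{propn}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coroll}{Corollary}

\title{Meromorphic continuation to the axis and a twisted Joukowski correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
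\maketitle

\begin{abstract}
We study the stationary axisymmetric self-dual Yang--Mills equations near the axis, in Yang's form and in any rank. We prove that a meromorphic solution which is single-valued or finitely branched around the axis extends meromorphically across it. If the solution returns to itself only up to constant matrices, the same holds after two matrix powers of the radius are removed. No growth or genericity condition is needed. Away from a discrete set of points of the axis, these solutions are classified by Riemann--Hilbert data that twist the axis-simple data of Woodhouse and Mason by three commuting endomorphisms. The axis-simple solutions are exactly those whose Lax pair has trivial holonomy around the Joukowski circle. The translation invariant case extends the results of Ferrari and Mason on Painlev\'e III to all finitely branched solutions and to every rank.
\end{abstract}

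\section{Introduction}

Twistor theory replaces the self-dual Yang--Mills equations by free holomorphic data, and this description survives symmetry reduction \cite{MW}. For stationary axisymmetric fields, which include the solutions of the Ernst equation, the reduced correspondence is governed by a family of Joukowski maps \cite{W83,WM}. Woodhouse and Mason \cite{WM} isolated a class of twistor bundles, the \emph{axis-simple} ones, which have a normal form and give solutions meromorphic on the axis $\rho=0$. Ferrari and Mason \cite{FM} imposed translation invariance along the axis in rank two. They obtained a family of Painlev\'e III transcendents meromorphic at the origin, showed that it requires quantised parameters, and characterised it by trivial Stokes matrices and half-integral exponents of formal monodromy.

Axis-simplicity is sufficient for meromorphicity but not necessary. Here we find the necessary and sufficient condition, and we do so for the partial differential equation in any rank. The condition is only that the solution should close up when continued around the axis. We also find the normal form that covers these solutions, and we identify the axis-simple ones among them.

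The closest earlier results concern ordinary differential equations. Iwasaki \cite{Iw} proved that a finitely branched solution of Painlev\'e VI has a convergent Puiseux expansion at a fixed singularity. His proof matches periodic points on the monodromy surface with known series. Cousin \cite{Cou} related finite braid group orbits to algebraicity for Fuchsian systems of any rank. For Painlev\'e III, solutions meromorphic or algebroid at the origin are studied in \cite{GLS,KO,GH,KV}, and Wang and Xu \cite{WX} have analysed the asymptotics of the $N\times N$ system. For Yang's equation itself, the twistor treatments of the axis that we know start from an axis-simple bundle or assume regularity there \cite{WM,FW,DMT}. We have not found a removable singularity theorem for it in the literature.

Several of our tools are borrowed. Cutting the spectral sphere into two discs and a neck is familiar from Jimbo's asymptotic analysis \cite{Jim}. Excluding essential singularities by extending a bundle to the boundary of the deformation space is the strategy of \cite{Cou}. The sheaves we use at a node are the standard torsion-free ones \cite{Ses}. The new point is that finite branching forces two monodromies of the neck to extend to automorphisms over whole spheres. Their eigenvalues are then constant, and all transcendental dependence on $\rho$ can be removed from the patching data.

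The rest of this introduction states the results. Section~\ref{sec:corr} sets up the correspondence for twisted data, and Section~\ref{sec:proof} proves the three theorems. Section~\ref{sec:red} treats the reductions to Painlev\'e III and to the Schlesinger system. Section~\ref{sec:ex} gives explicit examples.

\subsection{Yang's equation and branching around the axis}

Let $(\rho,z)$ be complexified cylindrical coordinates, and put $x=iz$, $t=\rho^2/4$ and $s=\log t$. Yang's equation for a $GL(N,\C)$-valued function $J$ is then
\begin{equation}\label{yang}
\p_t\big(t\,J^{-1}\p_tJ\big)=\p_x\big(J^{-1}\p_xJ\big).
\end{equation}
Its characteristics are the curves $x\pm\rho=\mathrm{const}$. It is invariant under left and right multiplication of $J$ by constant matrices.

By a \emph{solution around the axis} we mean a meromorphic solution, with $\det J\not\equiv0$, on a set $\{\re s<s_2\}\times U$, where $U$ is a domain in the $x$-plane. Nothing is assumed about its behaviour as $t\to0$. Fix an integer $m\geq1$, put $\tau=t^{1/m}=e^{s/m}$, and let $\sigma$ be the shift $s\mapsto s+2\pi im$. We are interested in the condition
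\begin{equation}\label{mon}
J\circ\sigma=\tK^{-1}J\,K,\qquad K,\tK\in GL(N,\C)\ \text{constant}.
\end{equation}
For $m=2$ and $K=\tK=1$ it says that $J$ is single-valued in $\rho$. We write $K=e^{2\pi im\kappa}$ and $\tK=e^{2\pi im\tk}$, with the normalisation that the eigenvalues of $m\kappa$ and $m\tk$ have real part in $[0,1)$.

\subsection{The axis-simple condition}

Let $\lambda$ be the spectral parameter. Put $w=\rho\lambda/2$ and $\tw=\rho/(2\lambda)$, so that the Joukowski map is
\begin{equation}\label{jouk}
u=x+w+\tw,\qquad w\tw=t .
\end{equation}
Following \cite{WM,FM}, we call $J$ \emph{axis-simple} near $x=0$ if, up to constant left and right factors, $J=G_-(\infty)^{-1}G_+(0)$, where
\begin{equation}\label{simple}
G_-(w)^{-1}G_+(w)=w^{\tilde p}\,P(u)\,\tw^{-p}
\end{equation}
is a Birkhoff factorisation on the circle $|w|=|\tw|$, with $G_+$ holomorphic inside and $G_-$ outside. Here $p,\tilde p$ are diagonal integer matrices, and $P$ is holomorphic and invertible near $u=0$. The half-integral case of \cite{FM} is $t^{1/2}$ times such a solution.

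\subsection{Twisted axis data and meromorphicity}

Our main result is the following.

\begin{thm}\label{T1}
Let $J$ be a solution around the axis. Then $J$ satisfies \eqref{mon} if and only if
\[
\hat J=t^{\tk}\,J\,t^{-\kappa}
\]
extends to a meromorphic function of $(\tau,x)$ across $\{0\}\times U$.
\end{thm}

Thus a single-valued solution cannot have an essential singularity on the axis, and infinitely many polar curves cannot accumulate at a point of it.

To describe the solutions, fix $b>0$ and let
\[
\Delta=\{|u|<2b\},\qquad \Delta'=\{b<|u|\leq\infty\},\qquad R_b=\{(\tau,x):|x|+|\rho|<b\}.
\]
For $(\tau,x)\in R_b$ with $\tau\neq0$, both branch points $u=x\pm\rho$ of \eqref{jouk} lie in $|u|<b$. The $w$-sphere is therefore covered by the annulus $L_1=u^{-1}(\Delta)$ and the two discs $L_0\ni0$ and $L_\infty\ni\infty$ that make up $u^{-1}(\Delta')$. On $L_0$ the function $u/\tw$ has no zeros or poles and equals $1$ at $w=0$. We use the logarithm of it that vanishes there, and likewise for $u/w$ on $L_\infty$.

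\begin{defn}\label{data}
\emph{Twisted axis data} of order $m$ and radius $b$ consist of
\begin{itemize}
\item holomorphic maps $F,\tF:\Delta\cap\Delta'\to GL(N,\C)$;
\item a matrix $n=\diag(n_1,\dots,n_N)$ of integers with $0\leq n_1\leq\dots\leq n_N<m$;
\item holomorphic maps $\Lambda,\tL:\Delta\to\mathfrak{gl}(N,\C)$ such that $n$, $\Lambda(u)$, $\tL(u)$ commute.
\end{itemize}
We require that $F^{-1}\Lambda F$ and $\tF^{-1}\tL\tF$ extend holomorphically to $\Delta'$. Their values at $u=\infty$ are called $\kappa$ and $\tk$, and must be normalised as above.
\end{defn}

Put $\Theta=\Lambda-\tL+n/m$. The associated Riemann--Hilbert problem asks for holomorphic invertible matrices $G_0,G_1,G_\infty$ on $L_0,L_1,L_\infty$ with
\begin{equation}\label{RH}
G_0=G_1\,\tau^{n}\Big(\frac{u}{\tw}\Big)^{\Theta(u)}F(u),\qquad
G_\infty=G_1\Big(\frac{u}{w}\Big)^{-\Theta(u)}\tF(u)
\end{equation}
on the two overlaps. A solution is unique up to a common constant left factor, so we may set
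\begin{equation}\label{Jhat}
\hat J=G_\infty(\infty)^{-1}G_0(0),\qquad J=t^{-\tk}\hat J\,t^{\kappa}.
\end{equation}
The data are \emph{admissible} if \eqref{RH} is solvable at some point of $R_b$ with $\tau\neq0$. This is the usual condition of triviality on one twistor line. We say that the singularities of $J$ are \emph{apparent} if they cause no local branching of the solutions of the Lax pair; see Section~\ref{sec:app}.

\begin{thm}\label{T2}
(a) For admissible data, $\hat J$ is meromorphic on $R_b$. The matrix $J$ solves \eqref{yang}, satisfies \eqref{mon} and has apparent singularities off the axis.

(b) Let $J$ be a solution around the axis satisfying \eqref{mon}. Outside a discrete subset of $U$, each point of the axis has a neighbourhood in which the singularities of $J$ off the axis are apparent. Near any point with this property, translated to $x=0$, the solution arises from admissible data with the given $m,\kappa,\tk$. These data are unique up to the equivalence of Section~\ref{sec:normal}.
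\end{thm}

The Lax pair is a flat connection on each surface $u=\mathrm{const}$. Let $M(u)$ be its holonomy around the Joukowski circle $|w|=|\tw|$ at fixed $t$. It is defined up to holomorphic conjugation.

\begin{thm}\label{T3}
Let $J$ be a solution around the axis with apparent singularities near $x=0$.

(a) $J$ is axis-simple near $x=0$ if and only if $M\equiv1$. If $M^m\equiv1$, then $J$ is meromorphic in $(\tau,x)$ near the origin.

(b) If \eqref{mon} holds, the eigenvalues of $M(u)$ do not depend on $u$. The $m$-th power of each is an eigenvalue of $K$ divided by an eigenvalue of $\tK$.
\end{thm}

Finally, the substitution $J=e^{-\tA x}j(t)e^{Ax}$, with $A$ and $\tA$ constant, turns \eqref{yang} into the $N\times N$ Painlev\'e III system
\begin{equation}\label{P3}
(t\,j^{-1}j')'=[A,\,j^{-1}\tA j].
\end{equation}

\begin{coroll}\label{C1}
Let $j$ solve \eqref{P3} and be holomorphic and invertible near a line $\re s=\mathrm{const}$.

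(a) Suppose that $j\circ\sigma=\tK^{-1}jK$ with $[K,A]=[\tK,\tA]=0$. Then $t^{\tk}j\,t^{-\kappa}$ is meromorphic on the whole $\tau$-plane. Here $A$ and $\tA$ are arbitrary.

(b) Let $A$ and $\tA$ each be diagonal with distinct eigenvalues, and let $K,\tK$ be diagonal. The hypothesis of (a) holds if and only if $K$ commutes with the Stokes matrices at $w=0$, $\tK$ commutes with those at $w=\infty$, and
\begin{equation}\label{crit}
M^m=C\tK^{-1}C^{-1}K,
\end{equation}
where $C$ is the connection matrix. The solution is axis-simple if and only if the Stokes matrices are trivial and the exponents of formal monodromy are integers.
\end{coroll}

The family of \cite{FM} is the case $N=2$, $M=\pm1$.

\section{The Joukowski correspondence near the axis}\label{sec:corr}

\subsection{The Lax pair and its leaves}

Let $\Omega$ be open in the $(s,x)$-plane. On $\Omega\times\CP^1$, with fibre coordinate $w$, the vector fields
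\[
V_1=w\p_w+t\p_t-w\p_x,\qquad V_2=w\p_t-\p_x
\]
annihilate $u$. They are holomorphic and independent for finite $w$, and so are $V_1/w$ and $V_2/w$ near $w=\infty$. They span a foliation whose leaves are the components of the level sets of $u$. Each leaf projects to $\Omega$ with finite fibres. The Lax pair
\begin{equation}\label{lax}
V_1\psi=w\,J^{-1}J_x\,\psi,\qquad V_2\psi=-w\,J^{-1}J_t\,\psi
\end{equation}
is a holomorphic connection along the leaves wherever $J^{-1}dJ$ is holomorphic. On a leaf with $u$ finite we can use $(w,\tw)$ as local coordinates, and \eqref{lax} becomes
\begin{equation}\label{leaf}
d\psi=\Big(J^{-1}J_x\,dw-t\,J^{-1}J_t\,\frac{d\tw}{\tw}\Big)\psi .
\end{equation}
This is flat precisely when \eqref{yang} holds. On the leaf $w=0$ the Lax pair is solved by $\psi=1$, and on the leaf $w=\infty$ by $\psi=J^{-1}$.

\subsection{Apparent singularities}\label{sec:app}

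By a \emph{curve} in $\Omega$ we mean a closed, nowhere dense analytic subset. Suppose that $J^{-1}dJ$ is single-valued and holomorphic off a curve $S$. This is all that the present subsection requires of the solution $J$. A \emph{frame} on an open subset of $\Omega\times\CP^1$ is a single-valued invertible matrix solution of \eqref{lax}, holomorphic off the preimage of a curve. The singularities are \emph{apparent} if every point of $\Omega\times\CP^1$ has a neighbourhood carrying a frame.

The next lemma is a form of Ward's Painlev\'e property \cite{W84}.

\begin{lemma}\label{L1}
If $S$ contains no open piece of a characteristic, the singularities are apparent.
\end{lemma}

\begin{proof}
Call a point of $S$ \emph{good} if $S=\{\phi=0\}$ near it, with $t\phi_t^2\neq\phi_x^2$. The points of $S$ that are not good form a discrete set. Let $\mathsf p$ be good. The functions $V_1\phi=t\phi_t-w\phi_x$ and $V_2\phi=w\phi_t-\phi_x$ have no common zero on $\{\mathsf p\}\times\CP^1$, and the same is true at $w=\infty$ after division by $w$. Each point of this line therefore lies in a polydisc with coordinates $(v,\phi,\eta)$ in which the leaves are $v=\mathrm{const}$.

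In such a polydisc, let $\mu$ be the holonomy of \eqref{lax} around the positive circle on which $v$, $\eta$ and $|\phi|$ are constant. It is a holomorphic matrix function off $\phi=0$. In a leaf of the polydisc, with $\phi=0$ removed, the homotopy class of a loop is fixed by the winding number of $\phi$. So the functions $\mu$ of two polydiscs agree on any third one contained in both. By compactness they patch together over $(\Omega_{\mathsf p}\setminus S)\times\CP^1$ for some neighbourhood $\Omega_{\mathsf p}$ of $\mathsf p$. By Liouville's theorem $\mu$ does not depend on $w$, and $\mu=1$ on the leaf $w=0$. Hence $\mu=1$.

Now take a foliation chart $T\times\Pi$ about any point, with $T$ a disc and $\Pi$ a bidisc. Let $\Sigma$ be the preimage of $S$. It meets each $\{v\}\times\Pi$ in a proper analytic subset, in which the points that do not lie over good points are discrete. The fundamental group of $(\{v\}\times\Pi)\setminus\Sigma$ is thus generated by conjugates of small loops about points lying over good points. These loops have trivial holonomy. After shrinking $T$, choose a transversal $T\times\{\mathrm{pt}\}$ that misses $\Sigma$. Parallel transport from it gives a frame.
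\end{proof}

\begin{lemma}\label{L2}
Suppose that the singularities are apparent. Let $T\times\Pi\to\Omega\times\CP^1$ be a local biholomorphism taking each $\{v\}\times\Pi$ into a leaf, with $\Pi$ connected. Any two frames on $T\times\Pi$ differ by right multiplication by a holomorphic map $T\to GL(N,\C)$. If $T$ is a disc and $\Pi$ is simply connected, a frame exists, and it is holomorphic off the preimage of $S$.
\end{lemma}

\begin{proof}
The ratio $\psi^{-1}\psi'$ of two frames is holomorphic off a nowhere dense analytic set that contains no $\{v\}\times\Pi$. It is constant on the complement of this set in each $\{v\}\times\Pi$, since that complement is connected. So it is an invertible holomorphic function of $v$. In particular every frame extends holomorphically wherever $J^{-1}dJ$ does.

It follows that the local frames are the horizontal frames of a holomorphic vector bundle on $\Omega\times\CP^1$ with a flat connection along the leaves. This connection agrees with \eqref{lax} off $S\times\CP^1$. Trivialise the bundle over the disc $T\times\{\mathrm{pt}\}$ and extend by parallel transport.
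\end{proof}

\subsection{The Ward construction for twisted data}

The problem \eqref{RH} is solvable exactly when the bundle on the $w$-sphere defined by its two patching matrices is trivial. We use the following standard fact \cite{Mal}. If a holomorphic family of bundles on $\CP^1$ over a connected manifold has one trivial member, then the non-trivial members lie over a nowhere dense analytic subset. Off that subset, a trivialisation normalised at $w=0$ depends holomorphically on the parameters.

\begin{propn}\label{ward}
For admissible data, \eqref{Jhat} defines, off a curve in $R_b\setminus\{\tau=0\}$, a solution of \eqref{yang} that satisfies \eqref{mon} and has apparent singularities.
\end{propn}

\begin{proof}
Condition \eqref{mon} holds because $\hat J$ is a function of $(\tau,x)$. Normalise the solution of \eqref{RH} by $G_0(0)=t^{-\kappa}$ and put
\begin{equation}\label{frames}
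\psi_0=G_0\,t^{F^{-1}\Lambda F},\qquad
\Psi=G_1\,t^{\tL}\,w^{\Theta},\qquad
\psi_\infty=G_\infty\,t^{\tF^{-1}\tL\tF}.
\end{equation}
By Definition~\ref{data}, $\psi_0$ and $\psi_\infty$ are holomorphic on all of $L_0$ and $L_\infty$. They satisfy $\psi_0(0)=1$ and $\psi_\infty(\infty)=J^{-1}$. We have $\tau^nt^\Lambda=t^{\tL}t^\Theta$ and $t=w\tw$, and all the exponents commute. So \eqref{RH} is equivalent to
\begin{equation}\label{patch}
\psi_0=\Psi\,u^{\Theta}F,\qquad \psi_\infty=\Psi\,u^{-\Theta}\tF .
\end{equation}
Here $\log u=\log t-\log w+\log(u/\tw)$ in the first relation, and $\log u=\log w+\log(u/w)$ in the second.

The patching matrices in \eqref{patch} and the monodromy $e^{2\pi i\Theta}$ of $\Psi$ are locally functions of $u$ alone. Hence $(V_k\psi)\psi^{-1}$ is the same for all three matrices \eqref{frames}, and it is a polynomial in $w$ of degree at most one. It vanishes at $w=0$, where $\psi_0=1$. Its leading coefficient is read off from $\psi_\infty(\infty)=J^{-1}$, and the result is \eqref{lax}. So the Lax pair is flat, and \eqref{frames} gives frames near every point.
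\end{proof}

\subsection{The normal form}\label{sec:normal}

The matrix $\hat J$ is unchanged by
\begin{equation}\label{equiv}
(\Lambda,\tL,F,\tF)\longmapsto(Q\Lambda Q^{-1},\ Q\tL Q^{-1},\ QFQ_0,\ Q\tF Q_\infty).
\end{equation}
Here $Q$ is holomorphic and invertible on $\Delta$ and commutes with $n$, while $Q_0,Q_\infty$ are holomorphic and invertible on $\Delta'$ and equal $1$ at $\infty$. By Birkhoff's theorem we can use $Q_0$ and $Q_\infty$ to arrange that
\begin{equation}\label{normal}
F=P_0(u)\,u^{-p}\,C_0,\qquad \tF=P_\infty(u)\,u^{-\tilde p}\,C_\infty .
\end{equation}
In this form $P_0,P_\infty$ are holomorphic and invertible on $\Delta$, and $p,\tilde p$ are diagonal integer matrices. The constants $C_0,C_\infty$ only multiply $J$ on the right and the left. The condition on $\Lambda$ now says that the $(i,k)$ entry of $P_0^{-1}\Lambda P_0$ is a polynomial of degree at most $p_k-p_i$, and similarly for $\tL$. So the twist involves only finitely many parameters.

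Data in the form \eqref{normal} make sense for every smaller radius. Shrinking the radius does not change $\hat J$, because the relations \eqref{RH} continue each of $G_0,G_1,G_\infty$ to the larger of its two domains. \emph{Equivalence} of data is the relation generated by \eqref{equiv} and by shrinking the radius.

Suppose that $n=\Lambda=\tL=0$ and $C_0=C_\infty=1$. Put
\[
G_+=G_0\,(u/\tw)^p=G_1P_0\,\tw^{-p},\qquad G_-=G_\infty(u/w)^{\tilde p}=G_1P_\infty w^{-\tilde p}.
\]
This turns \eqref{RH} into \eqref{simple} with $P=P_\infty^{-1}P_0$, and the steps can be reversed. Thus the axis-simple solutions are those given by untwisted data.

We do not give a criterion for admissibility for general $p$ and $\tilde p$. In the basic case it is automatic.

\begin{propn}\label{exist}
If $F$ and $\tF$ extend holomorphically and invertibly to $\Delta$, the data are admissible.
\end{propn}

\begin{proof}
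Take $x=0$ and $\tau>0$ small, and shrink the radius to $2\rho$. In the coordinate $w/\rho$, the three sets $L_0,L_1,L_\infty$ and the functions $u/w$, $u/\tw$ do not depend on $\tau$. Let $c=\tau^{n/2}$. Replace $G_0,G_1,G_\infty$ by $G_0F(0)^{-1}c^{-1}$, $G_1c$ and $G_\infty\tF(0)^{-1}c$. The patching matrices become
\[
(u/\tw)^{\Theta(u)}\,c\,F(u)F(0)^{-1}c^{-1},\qquad
(u/w)^{-\Theta(u)}\,c^{-1}\tF(u)\tF(0)^{-1}c .
\]
On the overlaps $u=O(\tau^{m/2})$, and conjugation by $c^{\pm1}$ multiplies entries by at most $\tau^{-(m-1)/2}$. So as $\tau\to0$ these matrices converge uniformly to $(u/\tw)^{\Theta(0)}$ and $(u/w)^{-\Theta(0)}$. The limits extend to $L_0$ and $L_\infty$, so the limiting problem is solved with $G_1=1$. Solvability is an open condition.
\end{proof}

For instance, take $m=2$ and $\Lambda=\tL=0$, and let $n$ have $N_0$ zeros and $N_1$ ones. By Theorem~\ref{T2}, the pairs $(F,\tF)$ of the proposition, modulo $Q$, give distinct solutions meromorphic in $\rho$. They depend on $2N^2-N_0^2-N_1^2$ free functions of one variable. An axis-simple solution depends on only $N^2$.

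\section{Solutions meromorphic on the axis}\label{sec:proof}

\subsection{Behaviour as $\rho\to0$}

The patching matrices in \eqref{RH} degenerate at $\tau=0$, and so does the sphere on which they live. We handle both at once by passing from bundles to coherent sheaves.

\begin{propn}\label{mero}
For admissible data, $\hat J$ is meromorphic on $R_b$.
\end{propn}

\begin{proof}
Let $X\subset R_b\times\CP^1\times\CP^1$ be the hypersurface $w\tw=\tau^m$, written in bihomogeneous form. The projection $\pi:X\to R_b$ is proper. Its fibre is the $w$-sphere when $\tau\neq0$, and is the pair of spheres $w=0$ and $\tw=0$ when $\tau=0$. Since $w$ and $\tw$ are never both infinite, $u:X\to\CP^1$ is holomorphic.

Let $X_1=u^{-1}(\Delta)$. On $u^{-1}(\Delta')$ we have $|w+\tw|>|\rho|=2|w\tw|^{1/2}$, so $|w|\neq|\tw|$. This set therefore splits into $X_0$, where $|w|<|\tw|$, and $X_\infty$, where $|w|>|\tw|$. Each is isomorphic to $R_b\times\Delta'$. The functions $\log(u/\tw)$ on $X_0$ and $\log(u/w)$ on $X_\infty$ are holomorphic, also at $\tau=0$.

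On $X_1$ consider the direct sum of ideal sheaves
\[
\mathcal I=\bigoplus_{i=1}^N\,(w,\tau^{n_i})\subset\CO^N .
\]
On $X_1\cap X_\infty$ the function $w$ is a unit, so $\mathcal I=\CO^N$. On $X_1\cap X_0$ the function $\tw$ is a unit and $w=\tau^m/\tw$, so $\mathcal I=\tau^n\CO^N$. The two patching matrices of \eqref{RH} are therefore isomorphisms $\CO^N\to\mathcal I$ on the respective overlaps. They glue $\mathcal I$ to the sheaves $\CO^N$ on $X_0$ and $X_\infty$, giving a coherent sheaf $\CE$ on $X$.

Grauert's theorem states that the direct image of a coherent sheaf under a proper holomorphic map is coherent \cite[Ch.~10]{GR}. So $\pi_*\CE$ is coherent. Evaluation at $u=\infty$ in $X_0$ and in $X_\infty$ gives two morphisms
\[
e_0,e_\infty:\pi_*\CE\longrightarrow\CO_{R_b}^N .
\]
On the dense open set where $\tau\neq0$ and \eqref{RH} is solvable, the columns of $(G_0^{-1},G_1^{-1},G_\infty^{-1})$ are a basis of $\pi_*\CE$. There $e_0$ is an isomorphism and $e_\infty e_0^{-1}=\hat J$.

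Now choose generators of $\pi_*\CE$ on a small ball about any point of $R_b$. As $e_0$ is onto on a dense set, some $N$ of them have images under $e_0$ forming a holomorphic matrix $E_0$ with $\det E_0\not\equiv0$. Let $E_\infty$ be the holomorphic matrix of their images under $e_\infty$. Then $\hat J=E_\infty E_0^{-1}$ on the ball.
\end{proof}

\subsection{From a solution to its data}

The following statement uses no information about $J$ close to the axis. It is enough to know $J$ over an annulus in $\rho$, provided that the disc in $x$ is wide enough.

\begin{propn}\label{converse}
Let $\CS=\{s_1<\re s<s_2\}$, where $s_1\geq-\infty$, and suppose that $|\rho|<b$ on $\CS$. Let $J$ be a solution on $\Omega=\CS\times\{|x|<5b\}$ that is holomorphic and invertible off a curve, has apparent singularities and satisfies \eqref{mon}. Then on
\[
\Omega'=\{(s,x):s\in\CS,\ |x|+|\rho|<b\}
\]
it is given by admissible data of order $m$ and radius $b$, with the given $\kappa$ and $\tk$.
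\end{propn}

\begin{proof}
\emph{Step 1: three frames.} The set $\Omega'$ is convex. The union of the discs $L_0$ over $\Omega'$ is isomorphic to $\Delta'\times\Omega'$, with $u$ as first coordinate, and the same is true for $L_\infty$. Lemma~\ref{L2} gives frames $\psi_0$ and $\psi_\infty$ on these sets. We normalise them by $\psi_0=1$ on $w=0$ and $\psi_\infty=J^{-1}$ on $w=\infty$.

For the neck we use $\ell=\log w$ and $\tl=\log\tw$, and set
\[
Z=\Delta\times\big\{(\ell,\tl):\ \ell+\tl\in\CS,\ |w|+|\tw|<3b\big\}.
\]
The second factor is convex. The formulae $s=\ell+\tl$ and $x=u-w-\tw$ give a local biholomorphism $Z\to\Omega\times\CP^1$. Its image contains $L_1$ over each point of $\Omega'$, because there
\[
|w|+|\tw|\leq|w+\tw|+2\min(|w|,|\tw|)\leq|u|+|x|+|\rho|<3b .
\]
Lemma~\ref{L2} gives a frame $\Psi$ on $Z$. For the deck transformation $\nu(\ell,\tl)=(\ell+2\pi i,\tl-2\pi i)$ we have
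\[
\Psi\circ\nu=\Psi M(u),
\]
with $M$ holomorphic on $\Delta$. This is the holonomy of Theorem~\ref{T3}.

The lift of $L_0\cap L_1$ to $Z$ is parametrised by $(s,x)\in\Omega'$ and $\log u=\tl+\log(u/\tw)$. The lift of $L_\infty\cap L_1$ is parametrised by $(s,x)$ and $\log u=\ell+\log(u/w)$. By Lemma~\ref{L2},
\[
\psi_0=\Psi H_0(\log u),\qquad \psi_\infty=\Psi H_\infty(\log u),\qquad b<|u|<2b .
\]
Since $\psi_0$ and $\psi_\infty$ are invariant under $\nu$,
\begin{equation}\label{Hmon}
H_0(\log u+2\pi i)=MH_0(\log u),\qquad H_\infty(\log u+2\pi i)=M^{-1}H_\infty(\log u).
\end{equation}

\emph{Step 2: the eigenvalues are constant.} By \eqref{mon}, if $\psi$ solves the Lax pair then so does $K\,\psi\circ\sigma$. Hence
\[
K\,\psi_0\circ\sigma=\psi_0\,h_0(u),\qquad K\,\psi_\infty\circ\sigma=\psi_\infty h_\infty(u),
\]
with $h_0$ and $h_\infty$ holomorphic on $\Delta'$. The normalisations give $h_0(\infty)=K$ and $h_\infty(\infty)=\tK$.

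We lift $\sigma$ to $Z$ in two ways: $\sigma_0$ adds $2\pi im$ to $\ell$, and $\sigma_\infty$ adds $2\pi im$ to $\tl$. Then
\[
K\,\Psi\circ\sigma_0=\Psi g_0(u),\qquad K\,\Psi\circ\sigma_\infty=\Psi g_\infty(u),
\]
with $g_0$ and $g_\infty$ holomorphic on $\Delta$. The maps $\sigma_0,\sigma_\infty,\nu$ commute, fix $u$ and satisfy $\sigma_0=\sigma_\infty\nu^m$. Therefore $g_0,g_\infty,M$ commute, and
\begin{equation}\label{ggM}
g_0=g_\infty M^m .
\end{equation}
The map $\sigma_0$ fixes $\log u$ on the first overlap, and $\sigma_\infty$ fixes it on the second. It follows that
\begin{equation}\label{gh}
g_0H_0=H_0h_0,\qquad g_\infty H_\infty=H_\infty h_\infty .
\end{equation}
So the characteristic polynomials of $g_0$ on $\Delta$ and of $h_0$ on $\Delta'$ agree on the overlap. Their coefficients are then holomorphic on the whole $u$-sphere, and hence constant. Thus $g_0(u)$ and $h_0(u)$ have the same eigenvalues as $K$. In the same way, $g_\infty(u)$ and $h_\infty(u)$ have the same eigenvalues as $\tK$.

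\emph{Step 3: logarithms.} Near each eigenvalue of $K$ take the branch of $\log/(2\pi im)$ that defines $\kappa$. Let $\chi$ be a polynomial that agrees with it to order $N$ at each eigenvalue. Define $\tilde\chi$ from $\tK$ in the same way, and put
\[
\Lambda=\chi(g_0),\qquad \tL=\tilde\chi(g_\infty).
\]
By Step 2, $e^{2\pi im\Lambda}=g_0$ and $e^{2\pi im\tL}=g_\infty$ throughout $\Delta$. The matrices $\Lambda,\tL,M$ are holomorphic and commute. By \eqref{ggM}, the matrix $\omega=Me^{-2\pi i(\Lambda-\tL)}$ satisfies $\omega^m=1$.

The spectral projectors of $\omega$ are fixed polynomials in $\omega$. Its eigenspaces therefore form holomorphic bundles, which are trivial over the disc. After multiplying $\Psi$ on the right by a holomorphic function of $u$, we may assume that $\omega=e^{2\pi in/m}$ with $n$ as in Definition~\ref{data}. Then $n$ commutes with $\Lambda$ and $\tL$, and $M=e^{2\pi i\Theta}$.

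\emph{Step 4: the data.} By \eqref{Hmon}, the matrices $F=u^{-\Theta}H_0$ and $\tF=u^{\Theta}H_\infty$ are single-valued on $\Delta\cap\Delta'$. Since $\Lambda$ and $\tL$ commute with $\Theta$, \eqref{gh} gives
\[
F^{-1}\Lambda F=\chi(h_0),\qquad \tF^{-1}\tL\tF=\tilde\chi(h_\infty).
\]
These are holomorphic on $\Delta'$, with values $\kappa$ and $\tk$ at infinity. So we have twisted axis data, and \eqref{patch} holds.

Take a point of $\Omega'$ off the singular curve, and define $G_0,G_1,G_\infty$ by \eqref{frames}. The matrix $G_1$ is invariant under $\nu$, so it is single-valued on $L_1$. By \eqref{patch} these matrices solve \eqref{RH}. Finally $G_\infty(\infty)^{-1}G_0(0)=t^{\tk}J\,t^{-\kappa}$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

Theorem~\ref{T2}(a) is Propositions~\ref{ward} and~\ref{mero}. The ``if'' part of Theorem~\ref{T1} is immediate. So let $J$ be a solution around the axis satisfying \eqref{mon}, and let $S$ be the polar set of $J$ and $J^{-1}$.

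\paragraph{The exceptional points.} Fix $x_0\in U$, and take $r>0$ so small that $J$ is defined for $0<|\rho|\leq r$ and $|x-x_0|\leq3r$. Let $\mathcal C$ be the set of $c$ with $|c-x_0|\leq2r$ for which $S$ contains an open piece of one of the graphs $x=c\pm\rho$ over $|\rho|<r$. Here $\rho=2e^{s/2}$. By the identity theorem, $S$ then contains the whole of that graph. Choose $s_0$ with $|\rho|<r$ such that $S$ does not contain $\{s_0\}\times U$. This slice meets $S$ in finitely many points with $|x-x_0|\leq3r$, so $\mathcal C$ is finite.

Suppose that $|x_1-x_0|<r$ and $x_1\notin\mathcal C$. A small neighbourhood of the axis point $x_1$ meets only characteristics with $c$ close to $x_1$. By Lemma~\ref{L1}, the singularities in it are apparent. Hence the points of the axis without such a neighbourhood form a closed discrete subset of $U$.

\paragraph{Continuation.} At any other point, Proposition~\ref{converse} applies with $b$ small and $s_1=-\infty$. This gives the existence statement of Theorem~\ref{T2}(b). By Proposition~\ref{mero}, $\hat J$ is then meromorphic across the axis outside a discrete set. By Levi's theorem, a meromorphic function of two variables extends across a discrete set \cite[Ch.~9]{GR}. This proves Theorem~\ref{T1}.

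\paragraph{Uniqueness.} Take admissible data in the form \eqref{normal} that produce $J$, and let $b$ be at most one sixth of their radius. The set $Z$ then lies over the region where \eqref{frames} is defined. So we may use \eqref{frames} as the frames of Step~1.

With the normalisation $G_0(0)=t^{-\kappa}$, the matrix $t^\kappa G_1$ is single-valued in $\tau$, that is, $K\,G_1\circ\sigma=G_1$. Hence
\[
M=e^{2\pi i\Theta},\quad g_0=e^{2\pi im\Lambda},\quad g_\infty=e^{2\pi im\tL},\quad H_0=u^\Theta F,\quad H_\infty=u^{-\Theta}\tF .
\]
By Liouville's theorem, the eigenvalues of $\Lambda(u)$ and $\tL(u)$ are those of $\kappa$ and $\tk$. So $\chi(g_0)=\Lambda$ and $\tilde\chi(g_\infty)=\tL$, and Steps 3 and 4 return the data we started from.

By Lemma~\ref{L2}, any other normalised frames have the form $\Psi Q^{-1}$, $\psi_0Q_0$ and $\psi_\infty Q_\infty$. The matrix $n$ is determined by the eigenvalues of $\omega$. If $\omega$ is to keep the form $e^{2\pi in/m}$, then $Q$ must commute with $n$. The resulting change in the data is \eqref{equiv}. Thus any two sets of data for $J$, with the same $m,\kappa,\tk$, are equivalent. \qed

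\subsection{Characterisation by the holonomy}

We now prove Theorem~\ref{T3}. Step 1 of Proposition~\ref{converse} does not use \eqref{mon}. If $M^m=1$, we omit Step 2 and take $\Lambda=\tL=0$ and $\omega=M$ in Steps 3 and 4. This presents $J$ by admissible data with $\kappa=\tk=0$. So $J$ is meromorphic by Proposition~\ref{mero}.

If $M=1$ we can take $m=1$. The data are then untwisted, and $J$ is axis-simple by Section~\ref{sec:normal}. Conversely, untwisted data give $M=e^{2\pi i\Theta}=1$, and constant factors in $J$ only conjugate $M$. This proves (a).

For (b), triangularise the commuting matrices in \eqref{ggM} simultaneously. By Step 2, each eigenvalue of $M(u)^m$ is an eigenvalue of $K$ divided by one of $\tK$. The eigenvalues of $M(u)$ therefore lie in a finite set, and so are constant. \qed

\section{Reductions to ordinary differential equations}\label{sec:red}

\subsection{Painlev\'e III}

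We prove Corollary~\ref{C1}. Under the hypothesis of (a), $j$ is holomorphic and invertible on a strip $\CS$. The solution $J=e^{-\tA x}j\,e^{Ax}$ has no singularities on $\CS\times\C$ and satisfies \eqref{mon}. Propositions~\ref{converse} and~\ref{mero} apply for arbitrarily large $b$, so $\hat J$ is meromorphic on $\C^2$. The line $x=0$ is not contained in its polar set, and restricting to it gives (a).

For (b), put $B=j^{-1}\tA j$ and $D=t\,j^{-1}j'$, so that $tB'=[B,D]$ and $D'=[A,B]$. With $Y=e^{Ax}\psi$, equation \eqref{leaf} becomes
\begin{equation}\label{lin}
dY=-\Big(B\,dw+\Big(A+\frac D{\tw}\Big)d\tw\Big)Y .
\end{equation}
This does not involve $u$, so $M$ can be taken constant. At fixed $t$ it is a linear system with double poles at $w=0$ and $w=\infty$.

We recall the standard monodromy theory of such systems \cite{JMU}. Let $\theta$ and $\tilde\theta$ be the diagonal parts of $D$ and $jDj^{-1}$, which are constant. For $k\in\Z$ there are unique solutions of \eqref{lin} with
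\begin{align*}
Y_k&\sim\big(1+O(w)\big)\,\tw^{-\theta}e^{-A\tw}&&(w\to0),\\
\tilde Y_k&\sim j^{-1}\big(1+O(\tw)\big)\,w^{\tilde\theta}e^{-\tA w}&&(w\to\infty)
\end{align*}
in the $k$-th Stokes sectors. These sectors are defined by conditions on $\mathrm{Im}\,\tl$ and $\mathrm{Im}\,\ell$ respectively, and advance by $\pi$ with $k$. The Stokes matrices $\mathsf S_k=Y_k^{-1}Y_{k+1}$ and $\tilde{\mathsf S}_k=\tilde Y_k^{-1}\tilde Y_{k+1}$ are constant, and so is $C=Y_0^{-1}\tilde Y_0$.

We define $M$ by $Y_0\circ\nu=Y_0M$. Then $M=\mathsf S_0\mathsf S_1e^{2\pi i\theta}$, and $C^{-1}MC$ has a similar expression at $\infty$. After ordering the basis, consecutive Stokes matrices are unipotent and triangular in opposite senses. So $M$ is scalar only if all the Stokes matrices are trivial.

These data determine $j$. Indeed, if $j^*$ has the same data, then $Y_k^*Y_k^{-1}=\tilde Y^*_k\tilde Y_k^{-1}$ is single-valued and bounded in $w$. It is therefore constant, and its values at $0$ and $\infty$ are $1$ and $(j^*)^{-1}j$.

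Apply this to $j^*=\tK(j\circ\sigma)K^{-1}$. It solves \eqref{P3} with the same exponents, and its canonical solutions are
\[
Y_k^*=K(Y_k\circ\sigma_0)K^{-1},\qquad \tilde Y_k^*=K(\tilde Y_k\circ\sigma_\infty)\tK^{-1}.
\]
Its Stokes matrices are $K\mathsf S_kK^{-1}$ and $\tK\tilde{\mathsf S}_k\tK^{-1}$. Since $Y_0\circ\sigma_0=(Y_0\circ\sigma_\infty)M^m$, its connection matrix is $KM^{-m}C\tK^{-1}$. Equating these with the data of $j$ gives the stated conditions, including \eqref{crit}.

Finally, $M=1$ if and only if the Stokes matrices are trivial and the exponents are integers. In that case \eqref{crit} holds with $m=1$ and $K=\tK=1$, so $j$ is meromorphic on the $t$-plane. The poles of $J$ lie on lines $t=\mathrm{const}$, which are not characteristic. The last claim now follows from Theorem~\ref{T3}(a). \qed

\paragraph{Rank two.} Let $\det j=1$, $A=\diag(a,-a)$ and $\tA=\diag(\tilde a,-\tilde a)$, with $a\tilde a\neq0$. The transcendent $f$ of type $D_6$ is a constant multiple of $q/\rho$, where $q=D_{12}/B_{12}$ \cite{MW,FM}. The equations give
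\[
tq'=2at+2D_{11}q-2B_{11}q^2,\qquad tB_{12}'=2(B_{11}q-D_{11})B_{12}.
\]
The quantities $D_{11}$, $\det B$ and $\tr BD$ are constant. Given these, $q$ determines $B_{11}$, then $B_{12}$ up to a constant factor, and then $B_{21}$ and $D_{21}$. So $f$ is single-valued in $\rho$ exactly when the hypothesis of Corollary~\ref{C1}(a) holds with $m=2$ for some diagonal $K,\tK$. It is then meromorphic at $\rho=0$.

If the Stokes matrices at one pole are trivial, \eqref{crit} is solved by $K=M^2$, $\tK=1$ or by $K=1$, $\tK=C^{-1}M^{-2}C$. Otherwise $K$ and $\tK$ must be scalar and $M$ is not, so \eqref{crit} can be solved exactly when $\tr M=0$. Hence $f$ is meromorphic at the origin if and only if $\tr M=0$ or the Stokes matrices at one of the two poles are trivial. The quantisation found in \cite{FM} comes from the stronger condition $M=\pm1$.

\subsection{The Schlesinger system}

Consider the Schlesinger equations for $N\times N$ residues $A_0,A_1,A_2$ at the points $y_0=0,y_1,y_2$:
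\[
dA_i=\sum_{k\neq i}[A_k,A_i]\,d\log(y_i-y_k).
\]
They are known to produce solutions of \eqref{yang} \cite{KN}. Explicitly, put $t=y_1y_2$ and $x=-y_1-y_2$. For $J^{-1}dJ=W_1\,d\log y_1+W_2\,d\log y_2$, flatness and \eqref{yang} read
\[
y_1\p_1W_2-y_2\p_2W_1+[W_1,W_2]=0,\qquad \p_1W_1=\p_2W_2 .
\]
Both hold for $W_i=-A_0-A_i$. The sum $A_*=A_0+A_1+A_2$ is constant, and $A_i(y_1,y_2)=y_2^{A_*}A_i(\zeta,1)\,y_2^{-A_*}$ with $\zeta=y_1/y_2$. The $A_i(\zeta,1)$ are meromorphic on the universal cover of a punctured disc about $\zeta=0$ \cite{Mal}.

Suppose that after $m$ turns about $\zeta=0$ they return to $K^{-1}A_iK$. Then $K$ commutes with $A_*$. Near $(y_1,y_2)=(0,1)$ the axis is $y_1=0$, and the poles lie on lines $\zeta=\mathrm{const}$, which are not characteristic. By Lemma~\ref{L1} they are apparent. Parallel transport along the leaf $w=\infty$ then gives a solution $J$ that is single-valued in $(s,x)$ off the poles. It satisfies \eqref{mon} for some $\tK$, because $J^{-1}dJ\circ\sigma=K^{-1}(J^{-1}dJ)K$.

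By Propositions~\ref{converse} and~\ref{mero}, the form $t^\kappa(J^{-1}dJ)t^{-\kappa}$ is meromorphic across the axis. The $A_i$ are linear combinations of $W_1$, $W_2$ and $A_*$. Setting $y_2=1$, we find that each $\zeta^\kappa A_i\zeta^{-\kappa}$ is meromorphic in $\zeta^{1/m}$ at $0$. For $N=2$ this is the matrix form of Iwasaki's theorem.

\section{Triangular examples}\label{sec:ex}

Let $N=2$ and let $J$ be meromorphic in $\rho$. By Theorem~\ref{T3}(b), the eigenvalues of $M$ are $\pm1$. So either $M=\pm1$, or $\pm M$ is unipotent and not identically $1$, or $M$ is conjugate to $\diag(-1,1)$. Multiplying $J$ by $t^c$ multiplies $M$ by $e^{2\pi ic}$. In the last two cases, therefore, no power of $\rho$ makes $J$ axis-simple. Both cases occur, as one checks from \eqref{leaf}.

\paragraph{A unipotent twist.} Take
\[
J=\begin{pmatrix}t&x\\0&1\end{pmatrix},\qquad
\Psi=\begin{pmatrix}\tw^{-1}&\tw^{-1}\log w\\0&1\end{pmatrix},\qquad
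M=\begin{pmatrix}1&2\pi i\\0&1\end{pmatrix}.
\]
This solution is polynomial in $\rho^2$ and $z$, yet it is not axis-simple. Its data are
\[
m=1,\quad n=\tL=0,\quad \Lambda=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad F=\tF^{-1}=\diag(u,1),
\]
and \eqref{RH} is solved with $G_1=\diag(\tw^{-1},1)$.

\paragraph{A twist of order two.} For any holomorphic function $\varphi$, take
\[
J=\begin{pmatrix}\rho&\varphi(x+\rho)\\0&1\end{pmatrix},\qquad
\Psi=\begin{pmatrix}\tw^{-1/2}&\tw^{-1/2}h\\0&1\end{pmatrix},\qquad
h=\int_0^{\sqrt w-\sqrt{\tw}}\varphi'(u-\xi^2)\,d\xi .
\]
Under $\nu$ both $\tw^{-1/2}$ and $h$ change sign, so $M=\diag(-1,1)$.

\paragraph{Sharpness.} If we take $\varphi(y)=1/y$ in the last example, the integrand has non-zero residues at $\xi=\pm\sqrt u$. The pole $x+\rho=0$ is then not apparent, so the exceptional points of Theorem~\ref{T2}(b) do occur. The choice $\varphi(y)=e^{1/y}$ shows that a single-valued solution can have an essential singularity along a characteristic, in contrast to the axis. Finally, the scalar solution $J=t^x$ has $M=e^{2\pi iu}$, and no constant power of $t$ makes it meromorphic in any root of $t$. So the condition \eqref{mon} is a genuine restriction.

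\end{document}
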